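# On the order of the verbal subgroup of an outer commutator word

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $w$ be an outer commutator word of weight $t$ that takes at most $m$ values in a group $G$. We prove that $\log|w(G)|=O_t((\log m)^t)$ and that the exponent $t$ is best possible. This answers, for each word, a question of Fernández-Alcober and Morigi. For finite $p$-groups we find the optimal leading constant for every $w$, and for the lower central words we find it in all groups. In particular, a group with $m$ commutators satisfies $|G'|\le m^{(1/8+o(1))\log_2m}$, and $1/8$ cannot be lowered.

*Keywords:* outer commutator word, concise word, derived subgroup, $p$-groups, entropy.

*2020 MSC:* 20F10, 20F12, 20F14, 20D15.

## 1. Introduction

The problem of controlling a verbal subgroup by the number of values of the word goes back to P. Hall. An *outer commutator word* of weight $t$ is obtained by nesting commutators in $t$ distinct variables. Examples are the lower central words $\gamma_t=[x_1,\dots,x_t]$ and the derived words $\delta_h$. Wilson [15] proved that if such a word $w$ takes finitely many values in $G$, then $w(G)$ is finite. In this paper we determine how large $w(G)$ can be.

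If there are $m$ values, Brazil, Krasilnikov and Shumyatsky [3] obtained the bound $(m!)^m$ for the lower central and derived words. The best general bound known to us is the following.

**Theorem 1.1** ([4, Theorem A]). *Suppose that an outer commutator word $w$ takes $m$ values in $G$. Then $|w(G)|\le2^{m-1}$ if $G$ is soluble, and $|w(G)|\le(m-1)^{m-1}$ otherwise.*

Much more is known for $w=[x,y]$, because the conjugacy classes of $G$ then have size at most $m$. Improving on [12] and [13], Guralnick and Maróti [7, Corollary 1.9] proved that
$$|G'|<m^{\frac12(7+\log_2m)}.\tag{1.1}$$
Fernández-Alcober and Morigi [4, Introduction] suggested that Theorem 1.1 might be sharpened to something close to the bounds for $[x,y]$, and the problem is recalled in [7]. Our first theorem gives a quasi-polynomial bound for each word. Throughout, logarithms are to base $2$ unless another base is shown.

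**Theorem 3.6.** *If an outer commutator word $w$ of weight $t$ takes at most $m$ values in a group $G$, then*
$$\log|w(G)|\le C_t(\log m)^t,$$
*where $C_t$ depends only on $t$.*

For $p$-groups we find the leading constant. It involves an integer $D_p(w)$ between $1$ and $t!$, which counts the independent words obtained by permuting the variables of $w$ (Definition 4.2).

**Theorem 4.8.** *Let $w$ have weight $t$ and take at most $m$ values in a finite $p$-group $G$. Then $\log_p|w(G)|=O_t((\log_pm)^t)$. For fixed $p$ and $w$, as $m\to\infty$,*
$$\log_p|w(G)|\le\Big(\frac{D_p(w)}{t!\,t^t}+o(1)\Big)(\log_pm)^t.$$

For the lower central words, no hypothesis on the group is needed. The case $t=2$ of the next theorem replaces the constant $1/2$ in (1.1) by $1/8$.

**Theorem 5.3.** *Fix $t\ge2$. If $\gamma_t$ takes at most $m$ values in a group $G$, then, as $m\to\infty$,*
$$\log|\gamma_t(G)|\le\big(t^{-t-1}+o(1)\big)(\log m)^t.$$

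The natural quotients of free groups show that these results are best possible.

**Theorem 6.1.** *For every $w$ of weight $t$, every prime $p$ and every $d\ge t$, there is a finite $p$-group $G$ with at most $p^{td}$ values of $w$ and $\log_p|w(G)|\ge D_p(w)\binom dt$. Hence the exponent in Theorem 3.6 and the leading constants in Theorems 4.8 and 5.3 cannot be lowered.*

| Word | Earlier bound | Our bound | Examples |
|---|---|---|---|
| $[x,y]$ | $\frac12s^2+\frac72s$ | $(\frac18+o(1))s^2$ | $(\frac18-o(1))s^2$ |
| $\gamma_t$, $t\ge3$ | $O(s2^s)$ | $(t^{-t-1}+o(1))s^t$ | $(t^{-t-1}-o(1))s^t$ |
| any $w$ of weight $t\ge3$ | $O(s2^s)$ | $O_t(s^t)$ | $\Omega_t(s^t)$ |

*Table 1: Bounds on $\log|w(G)|$ in arbitrary groups, where $s=\log m$.*

**Remark 1.** The answer to the question in [4] is therefore positive for each fixed word, but the exponent of $\log m$ must grow with the weight. For words other than $\gamma_t$, we do not determine the leading constant in arbitrary groups. The classification of finite simple groups enters only through (1.1), Lemma 3.4 and Section 5.

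**Outline of the paper.** Section 2 introduces two ways of measuring a set of elements against a family of subgroups and shows how they pass through a commutator. In Section 3 we bound $w(G)/w(G)'$ and $w(G)'$ separately. In Section 4 we attach a set of $t$-tuples to a $p$-group and estimate its size by entropy. Section 5 reduces the lower central words to $p$-groups, and Section 6 contains the examples.

**Notation.** We write $[a,b]=a^{-1}a^b$, $W=w(G)$ and $s=\log m$, where $m\ge2$. The weight $t$ is at least $2$, except at the start of an induction. Implied constants depend only on $t$ unless we say otherwise. The derived series of $G$ is $G^{(i)}$. The last term of its lower central series, when this series stabilizes, is $\gamma_\infty(G)$. Shannon entropy is denoted by $\operatorname{Ent}$.

## 2. Sets of commutators and families of subgroups

### 2.1. Values of a word on normal subgroups

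We use the identities
$$[ac,b]=[a,b]^c[c,b],\qquad[a,bc]=[a,b][a^b,c],\qquad[a,b]^{-1}=[a^b,b^{-1}].\tag{2.1}$$
Let $N=(N_1,\dots,N_t)$ be a tuple of normal subgroups of $G$. Write $w\{N\}$ for the set of values of $w$ on $N_1\times\dots\times N_t$, and $w(N)$ for the subgroup it generates. If $w=[\alpha,\beta]$, then $\alpha$ and $\beta$ are evaluated on the corresponding parts of $N$. The following standard facts follow by induction from (2.1) and the three subgroup lemma.

**(a)** The set $w\{N\}$ is closed under conjugation and inversion, and $w(N)=[\alpha(N),\beta(N)]$. In particular, $[\alpha,\beta]$ and $[\beta,\alpha]$ have the same values.

**(b)** If $K\trianglelefteq G$, then $[w(N),K]\le\prod_iw(N_1,\dots,[N_i,K],\dots,N_t)$.

**(c)** Let $w^+(N)$ be the product in (b) with $K=G$. Modulo $w^+(N)$, the subgroup $w(N)$ is central and $w$ is a homomorphism in each variable on $N_1\times\dots\times N_t$.

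We write $w^+(G)$ when every $N_i$ equals $G$. Note also that every value of $\delta_{t-1}$ is a value of $w$.

### 2.2. Escaping sets and cubes

**Definition 2.1.** A set $X\subseteq G$ *escapes* a family $\mathcal H$ of subgroups *at rate $c$* if, for every finite list $H_1,\dots,H_k$ of members of $\mathcal H$, some $x\in X$ lies outside at least $ck$ of them. Repetitions are allowed in the list.

If $X$ escapes each of $r$ families at rate $c$, then it escapes their union at rate $c/r$. The next lemma is the random subproduct argument of Babai, Luks and Seress [2].

**Lemma 2.2.** *A subgroup $K$ escapes the subgroups not containing $K$ at rate $1/2$.*

*Proof.* Choose $g_i\in K\setminus H_i$ and put $x=g_1^{\varepsilon_1}\cdots g_k^{\varepsilon_k}$, with independent uniform bits $\varepsilon_i$. Given $H$ in the list, let $j$ be the last index with $g_j\notin H$. When the other bits are fixed, at most one value of $\varepsilon_j$ gives $x\in H$. Now average over $x$. ∎

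**Definition 2.3.** A *cube* in $X$ for $\mathcal H$ is a map $f:\{0,1\}^d\to X$, together with $H_1,\dots,H_d\in\mathcal H$, such that the coset $f(\varepsilon)H_j$ does not depend on $\varepsilon_1,\dots,\varepsilon_{j-1}$. Its *score* is the average, over $\varepsilon$, of the number of $j$ for which changing $\varepsilon_j$ changes $f(\varepsilon)H_j$. Let $\operatorname{dep}(X,\mathcal H)$ be the supremum of the scores.

**Lemma 2.4.**

1. *If every member of $\mathcal H$ contains a subgroup $K$, and $X$ meets at most $2^s$ left cosets of $K$, then $\operatorname{dep}(X,\mathcal H)\le s$.*
2. *If $H_j$ contains $g_1,\dots,g_{j-1}$ but not $g_j$, for $1\le j\le d$, then $f(\varepsilon)=g_d^{\varepsilon_d}\cdots g_1^{\varepsilon_1}$ is a cube of score $d$.*

*Proof.* For uniform $\varepsilon$, the chain rule gives
$$s\ge\operatorname{Ent}(f(\varepsilon)K)\ge\sum_j\operatorname{Ent}\big(f(\varepsilon)H_j\mid\varepsilon_{j+1},\dots,\varepsilon_d\big),$$
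and the last sum is the score. This proves (1), and (2) is immediate. ∎

Let $A,B\trianglelefteq G$. For a subgroup $H$ and an element $b\in B$, put
$$H^*=\{h\in B:[a,h]\in H\text{ for all }a\in A\},\qquad H(b)=\{a\in A:[a,b]\in H\}.$$
By (2.1), $H^*$ is always a subgroup. It equals $B$ exactly when $[A,B]\le H$. We use the same notation for families of subgroups.

**Lemma 2.5.** *Let $V\trianglelefteq G$ contain $[A,B,A]$, and let $\mathcal H$ consist of subgroups containing $V$. Suppose that $X\subseteq A$ escapes, at rate $c$, the proper subgroups of $A$ that contain $A'$.*

1. *Each $H(b)$ is a subgroup containing $A'$, and $\operatorname{dep}(X,\mathcal H(b))\le\operatorname{dep}(\{[a,b]:a\in X\},\mathcal H)$.*
2. *If $Y\subseteq B$ escapes the proper subgroups of $B$ at rate $c'$, then $\{[a,b]:a\in X,\,b\in Y\}$ escapes, at rate $cc'$, the members of $\mathcal H$ not containing $[A,B]$.*
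3. *If $f$ is a cube in $B$ for $\mathcal H^*$ of score $\tau$, then for some $a\in X$ the map $\varepsilon\mapsto[a,f(\varepsilon)]$ is a cube for $\mathcal H$ of score at least $c\tau$.*

*Proof.* By (2.1), $a\mapsto[a,b]V$ is a homomorphism from $A$ to the abelian group $[A,B]V/V$. The preimage of $H/V$ is $H(b)$, which gives (1).

For (2), first choose $b\in Y$ outside a proportion $c'$ of the subgroups $H^*$ arising from the list. The corresponding $H(b)$ are proper, so some $a\in X$ lies outside a proportion $c$ of them.

For (3), use $[a,bh]=[a,b][a^b,h]$. If $h\in H^*$, then $[a,bh]H=[a,b]H$, so the new map is a cube for every $a$. If $h\notin H^*$, these cosets agree only when $a^b\in H(h)$. This confines $a$ to a proper subgroup of $A$ containing $A'$. List one such subgroup for each pair $(\varepsilon,j)$ contributing to the score of $f$, and choose $a\in X$ outside a proportion $c$ of the list. ∎

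## 3. Bounds on the order of the verbal subgroup of an arbitrary group

### 3.1. The abelianization of $w(G)$

In this subsection $G$ is soluble of derived length at most $\ell$, and may be infinite. Call $N$ a *derived tuple* if each $N_i$ is a term of the derived series of $G$. Put
$$V(N)=\prod_iw(N_1,\dots,N_i',\dots,N_t).$$
Series on whose factors a word is linear in one variable were used in [3] and [4, Theorem B]. We need only the following simple form of this idea.

**Lemma 3.1.** *Let $w=[\alpha,\beta]$ and let $N$ be a derived tuple. Then $\alpha(N)$ or $\beta(N)$ centralizes $w(N)/V(N)$.*

*Proof.* Let $K$ be the smallest of the $N_i$. Then $[N_i,K]\le N_i'$ for all $i$, so $[w(N),K]\le V(N)$ by (b). One of $\alpha(N)$ and $\beta(N)$ lies in $K$. ∎

**Proposition 3.2.** *There are $c,C>0$, depending only on $t$ and $\ell$, such that the following hold for every derived tuple $N$ and every real $s\ge0$.*

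1. *The set $w\{N\}$ escapes the subgroups not containing $w(N)$ at rate $c$.*
2. *If $\operatorname{dep}(w\{N\},\mathcal H)\le s$, then there is $Y\subseteq w\{N\}$ with $|Y|\le Cs^t$ such that every $H\in\mathcal H$ containing $Y$ contains $w(N)$.*
3. *If $\varphi$ is a homomorphism from $w(N)$ onto an abelian group $E$, and $|\varphi(w\{N\})|\le2^s$, then $\log|E|\le Cs^t$.*

*Proof.* We use induction on $t$, allowing implied constants to depend on $\ell$.

Let $t=1$. Then (1) is Lemma 2.2 and (3) is trivial. For (2), choose $g_j\in N_1$ and $H_j\in\mathcal H$ as in Lemma 2.4(2) for as long as possible. This stops after at most $s$ steps, and the $g_j$ form the required set.

Now let $w=[\alpha,\beta]$, where $\alpha$ and $\beta$ have weights $t_1$ and $t_2$. There are at most $\ell^t$ derived tuples $M$ with $1\ne M_i\le N_i$ for all $i$. If $w(N)\not\le H$, choose a minimal such $M$ with $w(M)\not\le H$. Then $V(M)\le H$. We sort the subgroups $H$ according to $M$. At the cost of a factor $\ell^t$, it therefore suffices to prove (1) and (2) for subgroups containing $V(N)$.

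Similarly, $E$ has a series of length at most $\ell^t$ whose factors are quotients of the groups $\varphi(w(M))/\varphi(V(M))$. So in (3) we may assume that $V(N)\le\ker\varphi$.

Put $A=\alpha(N)$ and $B=\beta(N)$. By Lemma 3.1 and (a), we may assume that $[A,B,A]\le V(N)$. By induction, Lemma 2.5 applies with $X=\alpha\{N\}$.

(1) This follows from Lemma 2.5(2) and induction for $\beta$.

(2) By Lemma 2.5(3), $\operatorname{dep}(\beta\{N\},\mathcal H^*)=O(s)$. Induction gives a set $Y_0\subseteq\beta\{N\}$ of size $O(s^{t_2})$ for the family $\mathcal H^*$. For each $b\in Y_0$, Lemma 2.5(1) and induction give a set $X_b\subseteq\alpha\{N\}$ of size $O(s^{t_1})$ for the family $\mathcal H(b)$. Put
$$Y=\{[a,b]:b\in Y_0,\ a\in X_b\}.$$
If $Y\subseteq H\in\mathcal H$, then $H(b)=A$ for all $b\in Y_0$. Thus $Y_0\subseteq H^*$, so $H^*=B$ and $w(N)\le H$.

(3) Let $\mathcal H$ consist of the preimages of the subgroups of $E$. Lemma 2.4(1) gives $\operatorname{dep}(w\{N\},\mathcal H)\le s$, so we may choose $Y_0$ as above. For $b\in Y_0$, the homomorphism $\varphi_b(a)=\varphi([a,b])$ takes at most $2^s$ values on $\alpha\{N\}$. By induction, $\log|\varphi_b(A)|=O(s^{t_1})$.

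The preimage $H$ of $\prod_{b\in Y_0}\varphi_b(A)$ satisfies $Y_0\subseteq H^*$, so $H=w(N)$. Hence this product is $E$, and $\log|E|=O(s^{t_1+t_2})$. ∎

### 3.2. The derived subgroup of $w(G)$

We return to arbitrary groups. A product of $r$ values of $w$ has at most $m^r$ conjugates.

**Lemma 3.3.** *Let $A,B\trianglelefteq G$ with $[A,B,A]=1$. Suppose that $B$ is generated by elements with at most $2^k$ conjugates. Suppose also that the elements of $A$ with at most $2^k$ conjugates escape, at rate $c$, the proper subgroups of $A$ containing $A'$. Then $\log|[A,B]|\le k^2/c$.*

*Proof.* For each of the given generators $b$, the set $U(b)=\{[a,b]:a\in A\}$ is a subgroup of $Z(A)$ of order at most $2^k$. These subgroups generate $[A,B]$, since their product $H$ satisfies $H^*=B$.

Suppose that $U(b_j)\not\le H_j:=U(b_1)\cdots U(b_{j-1})$ for $1\le j\le d$. Lemma 2.4(2) gives a cube $f$ of score $d$ for the subgroups $H_j^*$. By Lemma 2.5(3), some $a$ with at most $2^k$ conjugates gives a cube $[a,f]$ of score at least $cd$. This cube takes at most $2^k$ values, so $d\le k/c$ by Lemma 2.4(1). Taking $d$ maximal proves the lemma. ∎

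We use the following published results.

- A soluble group of order $n\ge4$ has derived length $O(\log\log n)$ [6].
- If $|K:Z(K)|\le n$, then $\log|K'|\le(\log n)^2$ [14].
- Every element of a finite non-abelian simple group $L$ is a commutator [11], and hence a value of $w$.

We also use the standard facts that such an $L$ is $2$-generated, has order divisible by $4$, and has a soluble outer automorphism group.

**Lemma 3.4.** *If $w$ takes at most $m$ values in a finite perfect group $P$, then $\log|P|=O(s^2\log^22s)$.*

*Proof.* Assume that $P\ne1$. Put $S_0=1$. Let $R_i/S_{i-1}$ be the soluble radical of $P/S_{i-1}$, and let $S_i/R_i$ be the socle of $P/R_i$. This socle is a product of $k_i$ non-abelian simple groups.

**Step 1: The quotient $P/R_1$.** Every element of $S_i/R_i$ is a value of $w$, so $|S_i:R_i|\le m$ and $k_i\le s$. Since $P/R_1$ embeds in $\operatorname{Aut}(S_1/R_1)$, we have $|P:R_1|\le m^2k_1!$. Thus $\log|P:R_1|=O(s\log2s)$.

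The kernel of the action of $P$ on the simple factors of $S_i/R_i$ is soluble modulo $S_i$. Hence $P/R_{i+1}$ is a section of $\operatorname{Sym}(k_i)$. It follows that $4^{k_{i+1}}$ divides $k_i!$, so $k_{i+1}\le k_i/2$. There are therefore $O(\log2s)$ non-trivial factors $S_i/R_i$.

**Step 2: The values of $w$ escape the proper subgroups of $P$ at a rate $c$ with $1/c=O(\log2s)$.** It suffices to consider maximal subgroups $H$. Let $K$ be the core of $H$.

The quotient of $P$ by the intersection of its maximal normal subgroups is a product of non-abelian simple groups. So some value $a$ of $w$ lies in no proper normal subgroup of $P$. If $P/K$ has a non-trivial soluble normal subgroup, then its action on the cosets of $H$ is affine. In that case $a$ fixes at most half of the points, so at least half of its conjugates lie outside $H$.

Otherwise there is an $i$ with $R_i\le K$ and $S_i\not\le K$. At least half of the cosets of $R_i$ in $S_i$ then lie outside $H$, and each coset contains a value of $w$. We have divided the maximal subgroups into $O(\log2s)$ families, each escaped at rate $1/2$.

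**Step 3: The radical.** Put $M_0=[R_1,P]$ and $M_{j+1}=[M_j',P]$. Since $P$ is perfect, the three subgroup lemma gives $M_j=[M_j,P]$.

Consider the commutators $[a,b]$ with $a\in M_j$ and $b$ a value of $w$. They generate $M_j$, and each has at most $m^2$ conjugates. By Lemmas 2.2 and 2.5(2), they escape the proper subgroups of $M_j$ containing $M_j'$ at rate $c/2$. Apply Lemma 3.3 to $(A,B)=(M_j,P)$ modulo $M_j'$, and to $(M_j,M_j)$ modulo $M_{j+1}$. This gives
$$\log|M_j:M_{j+1}|=O(s^2\log2s).$$
As $M_j\le M_0^{(j)}$, the number $x=\log|M_0|$ satisfies $x=O(s^2\log(2s)\log(2+x))$. Hence $x=O(s^2\log^22s)$.

Finally, $P/M_0$ is perfect and $R_1/M_0$ is central in it. By Step 1 and [14], $\log|P:M_0|=O(s^2\log^22s)$. ∎

**Proposition 3.5.** *If $w$ takes at most $m$ values in $G$, then $\log|W'|=O(s^2\log^22s)$.*

*Proof.* The group $W$ is finite by Theorem 1.1. Put $A_j=W^{(j)}$. If $j<t$, then $A_j$ is the verbal subgroup of $G$ for $\delta_j(w,\dots,w)$, with disjoint sets of variables. The values of this word are products of $2^j$ values of $w$. If $j\ge t$, then $A_j=\delta_t(A_{j-t})$, and values of $\delta_t$ are values of $w$.

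Apply Proposition 3.2(1) to $G/A_{j+1}$ in the first case and to $A_{j-t}/A_{j+1}$ in the second. These groups have derived length at most $2t$. So $A_j$ is generated by elements with at most $m^{2^t}$ conjugates, and these elements escape the proper subgroups of $A_j$ containing $A_j'$ at a rate depending only on $t$.

Now apply Lemma 3.3 to $(A_j,A_j)$ modulo $\gamma_3(A_j)$, and to $(A_{j+1},A_j)$ modulo $A_{j+2}$. We obtain $\log|A_{j+1}:A_{j+2}|=O(s^2)$ for all $j\ge0$.

Let $P$ be the last term of the derived series of $W$. The bound on derived length gives $\log|W':P|=O(s^2\log2s)$, as in Step 3. Lemma 3.4 bounds $|P|$. ∎

**Theorem 3.6.** *If an outer commutator word $w$ of weight $t$ takes at most $m$ values in a group $G$, then $\log|w(G)|\le C_t(\log m)^t$.*

*Proof.* For $t=2$ use (1.1), so let $t\ge3$. The group $G/W'$ has derived length at most $t$, and Proposition 3.2(3) gives $\log|W:W'|=O(s^t)$. Proposition 3.5 completes the proof. ∎

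## 4. Bounds on the order of the verbal subgroup of a $p$-group

### 4.1. A set of tuples associated with the word

Let $G$ be a finite $p$-group in which $w$ takes at most $m$ values, and put $\sigma=\log_pm$. Fix a chief series $G=G_1>\dots>G_{n+1}=1$ and elements $g_u\in G_u\setminus G_{u+1}$. We call $u$ a *level* and put $\omega_u=(t+1)^u$. For a tuple $\mathbf u$ of levels, put $\omega(\mathbf u)=\sum_i\omega_{u_i}$. This sum determines a $t$-tuple up to the order of its entries.

For an outer commutator word $\alpha$ and an integer $\lambda\ge0$, let $\alpha[\lambda]$ be the product of the subgroups $\alpha(G_{u_1},G_{u_2},\dots)$ with $\omega(\mathbf u)\ge\lambda$. Write $x$ for the word of weight one. Since $[G_u,G_v]\le G_{\max(u,v)+1}$, facts (a) and (b) give
$$\big[\alpha[\lambda],\beta[\mu]\big]\le[\alpha,\beta][\lambda+\mu],\qquad\big[\alpha[\lambda],x[\mu]\big]\le\alpha[\lambda+\mu+1],\qquad\alpha[\lambda]\le x[\lambda].\tag{4.1}$$

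Put $W_\lambda=w[\lambda]$ and $w_{\mathbf u}=w(g_{u_1},\dots,g_{u_t})$, and define
$$T=\{\mathbf u:w_{\mathbf u}\notin W_{\omega(\mathbf u)+1}\}.$$
This is a hypergraph version of the graph that Kalithasan, Mavely and Thomas [9, Section 2] attach to an alternating map by going through the pairs of basis vectors in a fixed order. By (c), the factor $W_\lambda/W_{\lambda+1}$ is elementary abelian and is spanned by the $w_{\mathbf u}$ with $\mathbf u\in T$ and $\omega(\mathbf u)=\lambda$. In particular,
$$\log_p|W|\le|T|.\tag{4.2}$$

### 4.2. Differences of the word map

A *variable* is a pair $z=(i,u)$, with *position* $i\in\{1,\dots,t\}$ and level $u$. The variables of a tuple $\mathbf u$ are the pairs $(i,u_i)$. Each variable takes a value $a_z\in\{0,\dots,p-1\}$, which we regard as a sum of $p-1$ bits of level $u$. Consider the function
$$Z=w(x_1,\dots,x_t),\qquad x_i=g_1^{a_{i,1}}\cdots g_n^{a_{i,n}}.$$

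A *difference at level $u$* is an operator $f\mapsto f_1f_0^{-1}$, where $f_1$ and $f_0$ are obtained from $f$ by fixing a set of bits of level $u$ in two ways. We write $\partial_z$ for the difference that compares $a_z=1$ with $a_z=0$.

**Lemma 4.1.** *Let $f$ be obtained from $Z$ by differences at levels $v_1,\dots,v_j$, and put $\lambda=\omega_{v_1}+\dots+\omega_{v_j}$.*

1. *Modulo $W_{\lambda+\omega_v}$, the function $f$ does not depend on the bits of level at least $v$.*
2. *Modulo $W_{\lambda+1}$, we have $f\equiv\prod_{\mathbf u}w_{\mathbf u}^{q_{\mathbf u}}$, where $q_{\mathbf u}$ is obtained from $a_{1,u_1}\cdots a_{t,u_t}$ by the corresponding ordinary differences.*

*Proof.* We use weighted versions of the groups of polynomial maps and cubes in [8, 10]. For a set $A$ of bits, let $\varepsilon_A$ be their product. Let $\omega(A)$ be the sum of the numbers $\omega_u$, with one term for each bit of level $u$ in $A$. Let $\mathcal P_\lambda(\alpha)$ be the group of $G$-valued functions generated by
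$$g^{\varepsilon_A},\qquad g\in\alpha[\lambda+\omega(A)].$$
Put $\Gamma=\mathcal P_0(x)$ and $\mathcal P_\lambda=\mathcal P_\lambda(w)$. The functions in $\mathcal P_\lambda$ take values in $W_\lambda$.

We have $[g^{\varepsilon_A},h^{\varepsilon_B}]=[g,h]^{\varepsilon_{A\cup B}}$. Hence the groups $\mathcal P_\lambda(\alpha)$ are normal in $\Gamma$ and satisfy the three inclusions (4.1). In particular, $Z\in\mathcal P_0$, the group $\Gamma$ centralizes each $\mathcal P_\lambda/\mathcal P_{\lambda+1}$, and $w^+(\Gamma)\le\mathcal P_1$.

Fixing some bits of level at least $v$ is a homomorphism. It leaves a generator of $\mathcal P_\lambda$ unchanged if $A$ contains none of these bits. Otherwise it sends the generator into $\mathcal P_{\lambda+\omega_v}$. So two ways of fixing the same bits agree modulo $\mathcal P_{\lambda+\omega_v}$. It follows that a difference at level $v$ maps $\mathcal P_\lambda$ into $\mathcal P_{\lambda+\omega_v}$, and that (1) holds.

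A difference $\partial$ satisfies $\partial(fh)=f_1(\partial h)f_1^{-1}\,\partial f$. It therefore induces homomorphisms
$$\mathcal P_\lambda/\mathcal P_{\lambda+1}\longrightarrow\mathcal P_{\lambda+\omega_v}/\mathcal P_{\lambda+\omega_v+1}.$$
By (c), applied in $\Gamma$, we have $Z\equiv\prod_{\mathbf u}w_{\mathbf u}^{a_{1,u_1}\cdots a_{t,u_t}}$ modulo $\mathcal P_1$. Applying these homomorphisms proves (2). ∎

**Definition 4.2.** Let $F_d$ be the free group on $y_1,\dots,y_d$. Let $V_d$ be the intersection of the normal subgroups of $p$-power index that contain $w(F_d)^pw^+(F_d)$. By (c), $w(F_d/V_d)$ is an elementary abelian $p$-group. Define $D_p(w)$ to be the dimension of the span of the elements $w(y_{\pi(1)},\dots,y_{\pi(t)})$, for $\pi\in\operatorname{Sym}(t)$, in $w(F_t/V_t)$.

The group $F_t/\gamma_t(F_t)^p\gamma_{t+1}(F_t)$ is residually a finite $p$-group. Its $t$-th lower central term is the degree $t$ part of the free Lie algebra over $\mathbb F_p$. Hence $D_p(w)\ge1$ for every $w$, and $D_p(\gamma_t)=(t-1)!$.

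**Lemma 4.3.** *Suppose that $\mathbf u$ has distinct entries, and put $\lambda=\omega(\mathbf u)$. If exactly $e$ rearrangements of $\mathbf u$ belong to $T$, then $\dim W_\lambda/W_{\lambda+1}\le eD_p(w)/t!$.*

*Proof.* Choose a bit $\varepsilon_i$ of level $u_i$, and map $F_t$ to the finite $p$-group $\Gamma$ by $y_i\mapsto g_{u_i}^{\varepsilon_i}$. The group $\Gamma/\mathcal P_1(x)$ is elementary abelian, so (c) gives $w(\Gamma)^pw^+(\Gamma)\le\mathcal P_1$. Thus $V_t$ maps into $\mathcal P_1$.

Let $r\in V_t$ be a product of powers of the $t!$ elements in Definition 4.2. Its image is $r(g_{u_1},\dots,g_{u_t})^{\varepsilon_1\cdots\varepsilon_t}$. Taking differences in these $t$ bits shows that $r(g_{u_1},\dots,g_{u_t})\in W_{\lambda+1}$. Hence $W_\lambda/W_{\lambda+1}$ is a quotient of the space in Definition 4.2, in which only $e$ of the $t!$ spanning vectors remain non-zero.

Choose a basis of that space among the spanning vectors. Permuting $y_1,\dots,y_t$ at random gives another basis, and on average $eD_p(w)/t!$ of its vectors remain non-zero. These span the quotient. ∎

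### 4.3. An entropy inequality

The function $Z$ takes at most $m$ values. We show that a random selection of its iterated differences carries little additional information. For independent finite random variables $a_z$ and a set $S$ of indices, write $a_S=(a_z)_{z\in S}$.

**Lemma 4.4.** *Let $z_1,\dots,z_k\in S$, with each $a_{z_j}$ uniform on $\{0,1\}$. Let $I,Y_1,\dots,Y_k$ be functions of the $a_z$. Assume that $I$ determines every $Y_j$, and that $Y_1,\dots,Y_{j-1}$ do not depend on $a_{z_j}$. Let $Y_j^0$ and $Y_j^1$ be obtained from $Y_j$ by setting $a_{z_j}=0$ and $a_{z_j}=1$. Then*
$$\sum_j\operatorname{Ent}(Y_j^0,Y_j^1\mid I,a_S)\le2\operatorname{Ent}(I\mid a_S).$$

*Proof.* Put $C_j=(Y_1,\dots,Y_{j-1},a_{S\setminus\{z_j\}})$. Since $a_{z_j}$ is independent of $(C_j,Y_j^0,Y_j^1)$,
$$2\operatorname{Ent}(Y_j\mid C_j,a_{z_j})=\operatorname{Ent}(Y_j^0\mid C_j)+\operatorname{Ent}(Y_j^1\mid C_j)\ge\operatorname{Ent}(Y_j^0,Y_j^1\mid I,a_S).$$
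Sum over $j$ and use the chain rule. ∎

Fix a set $S$ of variables and a number $0<\theta\le1$. Give the variables independent random values, with $a_z$ uniform on $\{0,1\}$ for $z\in S$. Choose subsets $S_1,\dots,S_{t-1}$ of $S$ by placing each element in each subset independently with probability $\theta$. Entropies are computed with these subsets fixed.

Call a sequence $\pi=(z_1,\dots,z_j)$, where $0\le j<t$, *selected* if $z_r\in S_r$ for all $r$ and its levels are non-increasing. Put $Z_\pi=\partial_{z_j}\cdots\partial_{z_1}Z$, and let $\lambda(\pi)$ be the sum of the $\omega_u$ over the levels of $z_1,\dots,z_j$.

For a level $v$, let $Y_{j,v}$ be the list of cosets
$$Z_\pi\bmod W_{\lambda(\pi)+(t-j)\omega_v+1},$$
where $\pi$ runs over the selected sequences of length $j$ whose levels are all at least $v$. Put $J_v=(Y_{0,v},\dots,Y_{t-1,v})$. Since $t\omega_v+1\le\omega_{v+1}$, Lemma 4.1(1) shows that $J_v$ depends only on variables of level at most $v$. Write $a_{<v}$ for the values at levels less than $v$.

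**Proposition 4.5.** *Averaging over $S_1,\dots,S_{t-1}$, we have*
$$\mathbb E\sum_v\operatorname{Ent}(J_v\mid a_S,a_{<v})\le(1+2t\theta)^{t-1}s.$$

*Proof.* Put $I_0=Z$. Form $I_{j+1}$ by adjoining to $I_j$ the pair
$$\big(Y_{j,v}|_{a_z=0},\ Y_{j,v}|_{a_z=1}\big)$$
for each $z\in S_{j+1}$, where $v$ is the level of $z$. For every $\pi$ occurring in $Y_{j,v}$, this pair determines $Z_{(\pi,z)}$ modulo $W_{\lambda(\pi,z)+(t-j-1)\omega_v+1}$. Hence $I_j$ determines $Y_{j,v}$ for all $j$ and $v$.

Apply Lemma 4.4 to the variables of $S$ in one position, in increasing order of level, and then sum over the $t$ positions. Averaging over $S_{j+1}$ gives
$$\mathbb E\operatorname{Ent}(I_{j+1}\mid a_S)\le(1+2t\theta)\,\mathbb E\operatorname{Ent}(I_j\mid a_S).$$
We have $\operatorname{Ent}(I_0\mid a_S)\le s$. Finally, $I_{t-1}$ determines all the $J_v$, and $a_{<v}$ determines $J_1,\dots,J_{v-1}$. So the chain rule gives
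$$\operatorname{Ent}(I_{t-1}\mid a_S)\ge\sum_v\operatorname{Ent}(J_v\mid a_S,a_{<v}).\qquad∎$$

### 4.4. Estimating the size of $T$

Let $\mathbf u\in T$ have $z=(i,v)$ as a variable. List its variables in non-increasing order of level as $(\pi,z,\rho)$, with all levels in $\rho$ less than $v$. If $\pi$ is selected, then $J_v$ determines $Z_\pi$ modulo $W_{\omega(\mathbf u)+1}$. In the next two proofs, all functions attached to $\mathbf u$ are taken modulo this subgroup.

**Proposition 4.6.** *Only $O(\sigma)$ variables occur in the tuples of $T$. The implied constant does not depend on $p$.*

*Proof.* Fix a position $i$. Take $\theta=1$, and let $S$ consist of all variables in the other positions. Make the variables in position $i$ uniform on $\{0,\dots,p-1\}$. Suppose that $z=(i,v)$ occurs in $\mathbf u\in T$. The corresponding $\pi$ is selected.

We have $\omega(\mathbf u)+1\le\lambda(\pi)+2\omega_v$. By Lemma 4.1(1), the difference of $Z_\pi$ in one bit of $z$ is independent of all bits of level at least $v$. Thus, with $\Delta=\partial_zZ_\pi$,
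$$Z_\pi|_{a_z=k}=\Delta^k\,Z_\pi|_{a_z=0}\qquad(0\le k<p).$$
These $p$ elements are distinct whenever $\Delta\ne1$.

By Lemma 4.1(2), applying the differences in $\rho$ to $\Delta$ gives $w_{\mathbf u}\ne1$. So, whatever the values of the other variables, some assignment of zeros and ones to $\rho$ makes $\Delta\ne1$. Hence
$$\operatorname{Ent}(J_v\mid a_S,a_{<v})\ge2^{-t}\log p.$$
By Proposition 4.5, there are at most $2^t(1+2t)^{t-1}\sigma$ such levels $v$. ∎

Let $T_0$ be the set of tuples in $T$ with distinct entries. Call a variable $z=(i,v)$ *$k$-rich* if it occurs in $k$ tuples of $T_0$, any two of which have only the level $v$ in common.

**Proposition 4.7.** *For each $0<\theta<1$ there is $k=k(p,t,\theta)$ such that the number $r$ of $k$-rich variables satisfies*
$$(1-\theta)^2r\le(1+2t\theta)^{t-1}\sigma.$$

*Proof.* Choose $S$ at random as well, including each variable independently with probability $\theta$. Make the rich variables outside $S$ uniform on $\{0,\dots,p-1\}$, and set the remaining variables outside $S$ to zero.

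Fix a level $v$. Let $b$ and $b'$ be assignments to its $t$ variables that differ at a rich variable $z$. We estimate the probability that $J_v$ distinguishes them.

**Step 1: One tuple.** Let $\mathbf u$ be one of the $k$ tuples through $z$. Write the variables of $\rho$ as $z_1,\dots,z_q$, in increasing order of level. Put
$$f_q=Z_\pi|_b\,(Z_\pi|_{b'})^{-1},\qquad f_{j-1}=\partial_{z_j}f_j.$$
The variables of $\pi$ and $\rho$ occupy all positions except that of $z$. So only the monomial belonging to $\mathbf u$ survives all these differences, and Lemma 4.1(2) gives
$$f_0=w_{\mathbf u}^{\,b_z-b'_z}\ne1.$$

By Lemma 4.1(1), $f_j$ depends only on levels up to that of $z_j$. Define the *good value* of $z_j$ to be the least element of $\{0,1\}$ that makes $f_j\ne1$, or $0$ if there is none. It is determined by the other variables at these levels. If $f_{j-1}\ne1$, then the good value does make $f_j\ne1$.

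Say that $\mathbf u$ *succeeds* if $\pi$ is selected, and each $z_j$ lies in $S$ and takes its good value. In that case $f_q\ne1$, so $J_v$ distinguishes $b$ from $b'$.

**Step 2: Many tuples.** The $k$ tuples share no level other than $v$, so their selection conditions are independent. With the sets fixed, reveal the values in increasing order of level, taking each $z_j$ last within its level. Each $z_j\in S$ takes its good value with conditional probability $1/2$, whatever was revealed earlier. Thus the tuples succeed independently, each with probability at least $(\theta^2/2)^t$.

Choose $k$ so that
$$p^{2t}\big(1-(\theta^2/2)^t\big)^k\le\theta.$$
With probability at least $1-\theta$, every pair $b,b'$ as above then has a successful tuple. This event is determined by the chosen sets and $a_{<v}$. It is independent of which variables of level $v$ lie in $S$.

When it occurs, $J_v$, $a_S$ and $a_{<v}$ determine all the rich variables of level $v$. If there are $r_v$ of them, then on average $(1-\theta)r_v$ lie outside $S$. Hence
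$$\mathbb E\operatorname{Ent}(J_v\mid a_S,a_{<v})\ge(1-\theta)^2r_v\log p.$$
Sum over $v$ and use Proposition 4.5. ∎

**Theorem 4.8.** *Let $w$ have weight $t$ and take at most $m$ values in a finite $p$-group $G$. Then $\log_p|w(G)|=O_t((\log_pm)^t)$. For fixed $p$ and $w$, as $m\to\infty$,*
$$\log_p|w(G)|\le\Big(\frac{D_p(w)}{t!\,t^t}+o(1)\Big)(\log_pm)^t.$$

*Proof.* The first statement follows from (4.2) and Proposition 4.6. That proposition also gives $|T\setminus T_0|=O(\sigma^{t-1})$.

Fix $\theta$, and take $k$ and $r$ as in Proposition 4.7. If $z=(i,v)$ is not rich, take a maximal family of tuples of $T_0$ through $z$ that pairwise share only the level $v$. It uses fewer than $kt$ other levels, and every tuple of $T_0$ through $z$ uses one of them. So $z$ occurs in $O(k\sigma^{t-2})$ tuples of $T_0$.

It follows that all but $O(k\sigma^{t-1})$ tuples of $T_0$ have only rich variables. By the inequality of arithmetic and geometric means, there are at most $(r/t)^t$ tuples with only rich variables. Lemma 4.3 now gives
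$$\log_p|W|\le\frac{D_p(w)}{t!}\Big(\frac rt\Big)^t+O(k\sigma^{t-1}).$$
Apply Proposition 4.7, let $\sigma\to\infty$, and then let $\theta\to0$. ∎

## 5. Bounds for the lower central words in arbitrary groups

**Lemma 5.1.** *If $\gamma_t$ takes at most $m$ values in a nilpotent group $G$, then $\log|\gamma_t(G)|\le(t^{-t-1}+o(1))s^t$.*

*Proof.* Pass to a finitely generated subgroup with the same values. It is residually finite and $W$ is finite, so we may assume that $G$ is finite. Let the Sylow $p$-subgroup have $2^{s_p}$ values and verbal subgroup $W(p)$. Then $\sum_ps_p\le s$.

By the first part of Theorem 4.8, $\log|W(p)|=O(s_p^t/(\log p)^{t-1})$. This is at most $t^{-t-1}s_p^t$ for all $p$ beyond a bound depending only on $t$. For the remaining primes, the second part and $D_p(\gamma_t)=(t-1)!$ give
$$\log|W(p)|\le(t^{-t-1}+\eta)s_p^t+O_\eta(1)$$
for every $\eta>0$. Sum over $p$ and use $\sum_ps_p^t\le s^t$. ∎

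For a finite group $H$, let $\operatorname{ncf}(H)$ be the product of the orders of its non-central chief factors. We use the following published results.

- If all conjugacy classes of $H$ have size at most $m$, then $\operatorname{ncf}(H)\le m^2$ [7, Theorem 1.7].
- If $X$ is a non-trivial irreducible $\mathbb F_pH$-module, then the average of $\dim C_X(h)$ over $h\in H$ is at most $\frac12\dim X$ [7, Theorem 1.1].
- If $X$ is a faithful irreducible $\mathbb F_pH$-module, then $|\mathrm H^1(H,X)|\le|X|$ [1].

We also use the fact that the Schur multiplier of a finite non-abelian simple group $L$ has order at most $|L|$. Below, $\mathrm H_2$ denotes integral homology.

**Lemma 5.2.** *Let $H$ be finite. Suppose that, for every prime $p$, each non-trivial irreducible $\mathbb F_pO^p(H)$-module occurs at most $\mu$ times in a chief series of $O^p(H)$. Then*
$$\log|\gamma_\infty(H)|\le(\mu+3)\log\operatorname{ncf}(H).$$

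*Proof.* Fix $p$ and put $E=O^p(H)$. Let $K$ be a quotient of $E$, and let $X$ be a minimal normal subgroup of $K$. We compare the $p$-parts of $|\mathrm H_2(K)|$ and $|\mathrm H_2(K/X)|$.

**Case 1: $X$ is central of order $p$.** The group $K^{ab}$ has order prime to $p$. Ganea's exact sequence [5]
$$X\otimes K^{ab}\to\mathrm H_2(K)\to\mathrm H_2(K/X)\to X\to K^{ab}$$
gives $|\mathrm H_2(K)|_p=|\mathrm H_2(K/X)|_p/p$.

**Case 2: All other $X$.** By the Lyndon–Hochschild–Serre spectral sequence, the $p$-part grows by a factor of at most
$$|\mathrm H_1(K/X,X^{ab})|_p\,|\mathrm H_2(X)_K|_p.$$
This is $1$ if $X$ is a $p'$-group, and at most $|\mathrm H_2(X)|_p$ if $X$ is non-abelian.

Suppose that $X$ is a non-central $p$-group, with dual module $X^\vee$. Then
$$|\mathrm H_2(X)_K|=|(\Lambda^2X)_K|\le|\operatorname{Hom}_K(X,X^\vee)|\le|X|.$$
Put $L=K/X$ and $C=C_L(X)$. Duality and inflation–restriction give
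$$|\mathrm H_1(L,X)|\le|\mathrm H^1(L/C,X^\vee)|\,|\operatorname{Hom}_L(C,X^\vee)|\le|X|^{1+\mu}.$$
Here we used that $X^\vee$ occurs at most $\mu$ times as a chief factor and has at most $|X|$ endomorphisms. So the growth factor is at most $|X|^{\mu+2}$.

Now follow a chief series from the trivial quotient of $E$ to $E$ itself. The product of the orders of the central $p$-factors is at most the product of the growth factors in Case 2.

Also, $\gamma_\infty(H)\le E$, and the non-central chief factors of $E$ lie within non-central chief factors of $H$. Sum the logarithms over $p$. The central factors contribute at most $(\mu+2)\log\operatorname{ncf}(H)$, and the other factors contribute at most $\log\operatorname{ncf}(H)$. ∎

**Theorem 5.3.** *Fix $t\ge2$. If $\gamma_t$ takes at most $m$ values in a group $G$, then $\log|\gamma_t(G)|\le(t^{-t-1}+o(1))(\log m)^t$ as $m\to\infty$.*

*Proof.* **Case 1: $t\ge3$.** By Proposition 3.5, we may assume that $W$ is abelian. Put $R=\gamma_\infty(G)$. Then $R$ is finite and abelian, $R=[R,G]$, and $\overline G=G/C_G(R)$ is finite and nilpotent.

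Let $R_p$ be the Sylow $p$-subgroup of $R$, and let $Q$ be the Hall $p'$-subgroup of $\overline G$. Then $R_p=[R_p,Q]$, so $Q$ has no trivial composition factor on $R_p$.

Choose $g\in\overline G$ uniformly. Its $p'$-part $h$ is uniform in $Q$, so the average of $\log|[R_p,h]|$ is at least $\frac12\log|R_p|$. Since $h$ is a power of $g$ and acts coprimely,
$$[R_p,h]=R_p(h-1)^{t-1}\le R_p(g-1)^{t-1}.$$
Every element of $R(g-1)^{t-1}$ is a value of $\gamma_t$. Summing over $p$ and averaging gives $\log|R|\le2s$. Now apply Lemma 5.1 to $G/R$.

**Case 2: $t=2$.** We may assume that $G$ is finitely generated. Its classes have size at most $m$, so it has a torsion-free central subgroup of finite index. This subgroup meets $G'$ trivially, so we may assume that $G$ is finite. Every subgroup $H$ then satisfies $\operatorname{ncf}(H)\le m^2$.

Fix $\eta>0$. Suppose that a subgroup $H$ fails the hypothesis of Lemma 5.2 with $\mu=\eta s$, for a prime $p$ and a module $X$. Put $E=O^p(H)$. Then $\log|X|\le2/\eta$, and the $H$-conjugates of $X$ fall into at most $2/\eta$ isomorphism types. Their common centralizer $C$ in $E$ is therefore normal in $H$, and $|E:C|=O_\eta(1)$.

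Let $P$ be a Sylow $p$-subgroup of $H$, and let $H_1$ be the core of $CP$ in $H$. Since $H=EP$, we have $|H:H_1|=O_\eta(1)$.

Consider the chief factors of $H$ inside $E$ that involve $X$. They are non-central $p$-groups, and the product of their orders is at least $2^{\eta s}$. By Clifford's theorem, $C$ centralizes them, so $H_1$ acts on them as a $p$-group. Hence
$$\log\operatorname{ncf}(H_1)\le\log\operatorname{ncf}(H)-\eta s.$$

We also have $\log|H':H_1'|=O_\eta(s)$. Indeed, $A=H_1/H_1'$ is abelian, and $H$ is generated modulo $H_1$ by $O_\eta(1)$ elements $h_i$. Thus $[A,H]=\prod_i[A,h_i]$ has order $m^{O_\eta(1)}$. Modulo $[A,H]$ the centre has bounded index, so the derived subgroup has bounded order by [14].

Start with $H=G$ and repeat this replacement. After at most $2/\eta$ steps, the hypothesis of Lemma 5.2 holds. Applying that lemma to $H$, and Lemma 5.1 to $H/\gamma_\infty(H)$, gives
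$$\log|G'|\le O_\eta(s)+2s(\eta s+3)+\big(\tfrac18+o(1)\big)s^2.$$
Since $\eta$ is arbitrary, the theorem follows. ∎

## 6. Construction of $p$-groups attaining the bounds asymptotically

**Theorem 6.1.** *For every $w$ of weight $t$, every prime $p$ and every $d\ge t$, there is a finite $p$-group $G$ with at most $p^{td}$ values of $w$ and $\log_p|w(G)|\ge D_p(w)\binom dt$. Hence the exponent in Theorem 3.6 and the leading constants in Theorems 4.8 and 5.3 cannot be lowered.*

*Proof.* Let $K=F_d/V_d$, as in Definition 4.2. By (c), $w$ is multilinear on $K$, with values in an elementary abelian $p$-group. It therefore depends only on its arguments modulo $K'K^p$. So it takes at most $p^{td}$ values, and $w(K)$ is finite.

For each $t$-subset $I$ of the free generators, let $M_I\le w(K)$ be spanned by the values of $w$ on the orderings of $I$. Deleting the generators outside $I$ induces a homomorphism $K\to F_t/V_t$. It maps $M_I$ isomorphically onto the space in Definition 4.2, and it kills $M_J$ for $J\ne I$. Hence the sum of the $M_I$ is direct and has dimension $D_p(w)\binom dt$.

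The group $K$ is residually a finite $p$-group, so $w(K)$ embeds in a finite $p$-quotient $G$ of $K$. This is the required group.

Given a large $m$, take $d=\lfloor(\log_pm)/t\rfloor$. Then $w$ takes at most $m$ values in $G$, and
$$\log_p|w(G)|\ge\Big(\frac{D_p(w)}{t!\,t^t}-o(1)\Big)(\log_pm)^t.$$
This matches Theorem 4.8. Since $D_p(w)\ge1$, it also shows that the exponent in Theorem 3.6 is optimal. For $p=2$ and $w=\gamma_t$ the constant is $t^{-t-1}$, which matches Theorem 5.3. ∎
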